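\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\capa}{\operatorname{cap}}

\title{On Edge Exchanges Between Realizations\\ of a Hypergraph Degree Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two graphs with the same degrees can always be joined by a sequence of switches. This fails for simple $k$-uniform hypergraphs with $k\ge3$, and Behrens et al.\ asked whether some finite collection of edge exchanges can take the place of the switch. We prove that none can. There are degree sequences on $n$ vertices whose realizations cannot be connected without replacing $\Omega(n^k)$ edges in a single step, which is the largest possible order. If the sequence has at most $D$ distinct degrees, then exchanges of $2^{O(D)}$ edges suffice regardless of $n$, and exponential growth in $D$ is necessary. We also show that it is PSPACE-complete to decide whether two realizations are joined by switches, and whether the switch Markov chain of a given sequence is irreducible.

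\medskip\noindent
\emph{Keywords:} degree sequence, uniform hypergraph, edge exchange, switch chain, Markov basis, PSPACE-completeness.
\end{abstract}

\section{Introduction}

Many networks record interactions among groups rather than pairs, and are therefore modeled by hypergraphs. To judge whether a feature of such a network is significant, one compares it with a random hypergraph having the same degrees, usually produced by a long series of small degree-preserving changes \cite{chodrow,petrovic}. This procedure presupposes that the changes can reach every hypergraph with those degrees. For graphs, the \emph{switch} of two edges is enough \cite{havel,hakimi}, and a recent preprint shows that the resulting Markov chain always mixes in polynomial time \cite{openai}.

\medskip\noindent
Kocay and Li \cite{kocay} proved that exchanges of two edges connect the $3$-uniform hypergraphs with given degrees, provided that repeated edges are permitted along the way. Behrens, Erbes, Ferrara, Hartke, Reiniger, Spinoza and Tomlinson \cite{behrens} extended this to every uniformity $k$. They also showed, building on an example of Gabelman \cite{gabelman}, that exchanges of fewer than $k$ edges do not suffice if all intermediate hypergraphs must be simple. They asked for the smallest collection of exchanges that does suffice, and in particular whether a finite one exists. The same problem is raised from the side of algebraic statistics in the survey of Petrovi\'c \cite{petrovic}. We are not aware of an earlier lower bound that grows with the number of vertices.

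\medskip\noindent
After the definitions in Section~\ref{sec:def}, we settle the question in Section~\ref{sec:lower}. For every fixed $k\ge3$, the size of the exchanges needed on $n$ vertices is $\Theta(n^k)$. In other words, a positive fraction of all possible edges may have to change at once. Arbitrarily complicated moves were known to occur for three-way tables with prescribed line sums \cite{deloera}, and when the edges must come from a suitably chosen host hypergraph \cite{ptv}. In our problem every $k$-set is available, so the obstruction must be created by the degrees alone. For this we use a device from the proof by Deza, Levin, Meesum and Onn \cite{deza} that recognizing hypergraph degree sequences is NP-complete.

\medskip\noindent
Czabarka, Dutle, Erd\H{o}s and Mikl\'os \cite{cdem} proved that the graphs with a given joint degree matrix are connected by switches between vertices of equal degree. In Section~\ref{sec:upper} we extend their theorem to hypergraphs. It follows that large exchanges are needed only when there are many distinct degrees: with at most $D$ distinct degrees, the worst-case size is $2^{\Theta(D)}$. (For the parameterized complexity of deciding whether a realization exists, see Brown and Mikl\'os \cite{brown}.)

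\medskip\noindent
One might still hope to recognize the sequences for which switches suffice. In Section~\ref{sec:pspace} we prove that this problem is PSPACE-complete, and that it remains so for exchanges of any bounded size. Section~\ref{sec:chains} contains consequences for Markov chains and binary tables, and Section~\ref{sec:further} lists some remaining questions.

\section{Definitions}\label{sec:def}

Throughout, $k\ge3$ is fixed, and implied constants may depend on it. A \emph{$k$-graph} on a finite labeled vertex set $V$ is a set of $k$-element subsets of $V$, called edges. In particular, edges are never repeated. A $k$-graph $H$ is a \emph{realization} of a sequence $\bd=(\bd(v))_{v\in V}$ if $\deg_H(v)=\bd(v)$ for every $v$. We write $D(\bd)$ for the number of distinct entries of $\bd$.

\begin{definition}
A \emph{$t$-exchange} replaces a $k$-graph $H$ by a $k$-graph $H'$ with the same degrees and with $|H\setminus H'|=|H'\setminus H|\le t$. We denote by $\mu(\bd)$ the least $t$ such that any two realizations of $\bd$ are joined by a sequence of $t$-exchanges.
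\end{definition}

\noindent
A \emph{shift from $u$ to $v$} replaces an edge $e$, where $u\in e$ and $v\notin e$, by the set $e-u+v$, which must not be an edge already. A \emph{switch} between $u$ and $v$ consists of a shift from $u$ to $v$ and a shift from $v$ to $u$, performed simultaneously. Every switch is a $2$-exchange.

\medskip\noindent
Let $\cP$ be a partition of $V$ into \emph{classes}. The \emph{type} of a $k$-set $e$ is the vector $\tau=(\tau_A)_{A\in\cP}$ with $\tau_A=|e\cap A|$. The \emph{profile} of $H$ is the vector $x$ in which $x(\tau)$ is the number of edges of type $\tau$. The profile determines the \emph{class sums} of the degrees:
\begin{equation}\label{eq:sums}
\sum_{v\in A}\deg_H(v)=\sum_\tau \tau_A\,x(\tau)\qquad(A\in\cP).
\end{equation}
A shift between two vertices of the same class preserves the type of the edge. A switch between two such vertices is called \emph{restricted}. Finally, an integer function on $V$ is \emph{level} on $\cP$ if its values on any one class differ by at most $1$.

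\medskip\noindent
The following two facts are standard, and we include the short proofs.

\begin{lemma}\label{lem:shift}
Let $F$ be a $k$-graph.
\begin{enumerate}[{\rm (i)}]
\item If $\deg_F(u)>\deg_F(v)$, then $F$ admits a shift from $u$ to $v$.
\item Suppose that $\bb$ is level on $\cP$ and has the same class sums as $\deg_F$. Then $\frac12\sum_v|\deg_F(v)-\bb(v)|$ shifts suffice to transform $F$ into a realization of $\bb$ with the same profile.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The edges containing $u$ but not $v$ outnumber those containing $v$ but not $u$. The map $e\mapsto e-u+v$ is injective on the former, so one of its values is not an edge.

(ii) If $\deg_F\ne\bb$, then some class contains vertices $u,v$ with $\deg_F(u)>\bb(u)$ and $\deg_F(v)<\bb(v)$. We have $\deg_F(u)\ge\bb(u)+1\ge\bb(v)>\deg_F(v)$. By (i) there is a shift from $u$ to $v$, and it decreases $\sum_v|\deg_F(v)-\bb(v)|$ by $2$.
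\end{proof}

\section{The space of realizations---the obstruction}\label{sec:lower}

We first explain how a degree sequence can freeze all $k$-sets except those of a few chosen types. This will be used again in Section~\ref{sec:pspace}.

\begin{definition}
A \emph{scheme} consists of finitely many disjoint nonempty classes of vertices, a family $\cT$ of triples of distinct classes, and a weight $\omega(A)\in\Z^r$ for each class $A$. We require that three classes, not necessarily distinct, have total weight $0$ if and only if they form a member of $\cT$.
\end{definition}

\noindent
Given a scheme, we add $k-3$ further nonempty classes $Z_4,\dots,Z_k$, and let $V$ be the union of all classes. A $k$-set is \emph{allowed} if it has one vertex in each of the three classes of some $\tau\in\cT$ and one vertex in each $Z_j$. We identify $\tau$ with the type of such a set. A sequence $\bb$ of nonnegative integers on $V$ is \emph{consistent} if its class sums are given by the right-hand side of (\ref{eq:sums}) for some $x\in\Z^{\cT}$.

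The next lemma is the argument of Deza, Levin, Meesum and Onn \cite{deza}, with vector weights.

\begin{lemma}\label{lem:freeze}
For every scheme and every choice of $Z_4,\dots,Z_k$, one can compute in polynomial time a $k$-graph $E$ with the following properties. It contains no allowed set, and $\deg_E$ is constant on each class. For every consistent $\bb$, the realizations of $\bb+\deg_E$ are exactly the $k$-graphs $E\cup F$, where $F$ is a realization of $\bb$ all of whose edges are allowed.
\end{lemma}

\begin{proof}
We use $k-3$ additional coordinates, with unit vectors $\mathbf e_4,\dots,\mathbf e_k$. A vertex $v$ in a class $A$ of the scheme gets the weight $w(v)=(\omega(A),-1,\dots,-1)$, and a vertex of $Z_j$ gets the weight $(0,3\mathbf e_j)$. Put $w(e)=\sum_{v\in e}w(v)$.

Suppose that $w(e)=0$, and that the $k$-set $e$ has $p$ vertices outside $Z_4\cup\dots\cup Z_k$. Then $e$ has $p/3$ vertices in each $Z_j$. Hence $k=p+(k-3)p/3$, which gives $p=3$. By the definition of a scheme, it follows that $w(e)=0$ exactly when $e$ is allowed.

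Order the weights lexicographically, and let $E$ consist of all $k$-sets of positive weight. Membership in $E$ depends only on the type, so $\deg_E$ is constant on classes. If $\bb$ is consistent, then $\sum_v\bb(v)w(v)=0$. Therefore every realization $H$ of $\bb+\deg_E$ satisfies
\[
\sum_{e\in H}w(e)=\sum_v\deg_H(v)\,w(v)=\sum_v\deg_E(v)\,w(v)=\sum_{e\in E}w(e).
\]
This is possible only if $H$ contains every set of positive weight and no set of negative weight. So $H=E\cup F$ with $F$ as claimed. The converse is clear.
\end{proof}

\noindent
We now build a scheme in which a change of one edge is doubled $s$ times. Let $s\ge1$. We start with classes $O,P_0,\dots,P_s,Q_0,\dots,Q_s$, called \emph{ports}. Their weights are supported on the first two coordinates, where they are
\[
\omega(O)=(1,0),\qquad \omega(P_i)=(1,2^i),\qquad \omega(Q_i)=(1,-2^i).
\]
Let $(X_1,X_2,X_3,X_4)$ be a list of ports, possibly with repetitions, such that
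\begin{equation}\label{eq:ring}
\omega(X_1)+\omega(X_3)=\omega(X_2)+\omega(X_4).
\end{equation}
A \emph{ring} $R$ on this list consists of four new classes $R_1,\dots,R_4$ and the four triples
\[
\tau_j^R=\{R_j,R_{j+1},X_j\},\qquad j=1,\dots,4,
\]
with indices taken modulo $4$. (This is the shape of the truth-setting gadget for three-dimensional matching \cite{gj}.) Let $\omega(R_1)$ be the unit vector of a new coordinate belonging to $R$, and put $\omega(R_{j+1})=-\omega(R_j)-\omega(X_j)$ for $j=1,2,3$. By (\ref{eq:ring}) the same equation holds for $j=4$, so all four triples have weight $0$.

We use the following $2s+2$ rings, and attach to each a number $\lambda_R$.
\[
\begin{array}{l|c|c}
\text{ring }R & (X_1,X_2,X_3,X_4) & \lambda_R\\ \hline
\alpha_i\quad(0\le i<s) & (P_i,\,O,\,P_i,\,P_{i+1}) & 2^{s-1-i}\\
\beta_i\quad(0\le i<s) & (Q_i,\,O,\,Q_i,\,Q_{i+1}) & 2^{s-1-i}\\
\gamma & (O,\,P_0,\,O,\,Q_0) & 2^s\\
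\delta & (P_s,\,O,\,Q_s,\,O) & 1
\end{array}
\]
Let $x^{\rm odd}$ be the profile with value $\lambda_R$ on $\tau_1^R,\tau_3^R$ and value $0$ on $\tau_2^R,\tau_4^R$, for every ring $R$. Let $x^{\rm even}$ be the profile with the roles of odd and even indices interchanged.

\begin{lemma}\label{lem:rings}
These classes, triples and weights form a scheme. The profiles $x^{\rm odd}$ and $x^{\rm even}$ give the same class sums. Every nonnegative $x\in\Z^{\cT}$ giving these class sums has $x(\tau_1^\gamma)\in\{0,2^s\}$.
\end{lemma}

\begin{proof}
Consider three classes of total weight $0$. They are not all ports, because every port has first coordinate $1$. So one of them belongs to a ring $R$. The coordinate of $R$ is $1$ on $R_1,R_3$, is $-1$ on $R_2,R_4$, and is $0$ on all other classes. Hence exactly two of the three classes belong to $R$, and they are $R_j,R_{j+1}$ for some $j$. The third class then has weight $\omega(X_j)$, and $X_j$ is the only class with this weight. Thus we have a scheme.

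In both profiles, the class sum of each $R_j$ is $\lambda_R$, that of $P_i$ and of $Q_i$ is $2^{s-i}$, and that of each $Z_j$ is $2\sum_R\lambda_R$. The class sum of $O$ is $2\cdot2^s$ for $x^{\rm odd}$, and $2(2^s-1)+2$ for $x^{\rm even}$. These numbers are equal as well.

Now let $x$ give the same class sums. The class $R_j$ yields $x(\tau^R_{j-1})+x(\tau^R_j)=\lambda_R$. Therefore, on the four triples of $R$, the vector $x-x^{\rm even}$ has the form $(y_R,-y_R,y_R,-y_R)$, where $y_R=x(\tau_1^R)$ and $0\le y_R\le\lambda_R$. The ports $P_0,\dots,P_s$ yield
\[
y_\gamma=2y_{\alpha_0},\qquad y_{\alpha_{i-1}}=2y_{\alpha_i}\quad(0<i<s),\qquad y_{\alpha_{s-1}}=y_\delta .
\]
So $y_\gamma=2^sy_\delta$, and $y_\delta\in\{0,1\}$.
\end{proof}

\noindent
Since the numbers $\lambda_R$ decrease geometrically, most classes can be small. This gives the main result of the section.

\begin{theorem}\label{th:lower}
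For every $k\ge3$ there is a constant $C_k$ with the following property. For every $s\ge1$ there is a sequence $\bd$ on at most $C_k2^{s/k}$ vertices such that
\[
D(\bd)\le 20s+2k+16\qquad\text{and}\qquad\mu(\bd)\ge2^s .
\]
\end{theorem}

\begin{proof}
Give index $i$ to $P_i$, $Q_i$ and the new classes of $\alpha_i$ and $\beta_i$. Give index $0$ to $O$ and the new classes of $\gamma$, and index $s$ to the new classes of $\delta$. Put $M=\lceil2^{s/k}\rceil$. Let each class of index $i$ have $\lceil M2^{-i/3}\rceil$ vertices, and let each $Z_j$ have $M$ vertices. At most $15$ classes share an index, so
\[
|V|\le kM+15\sum_{i=0}^s\bigl(M2^{-i/3}+1\bigr)\le C_k2^{s/k}
\]
for a suitable $C_k$.

The triples of $\alpha_i$ and $\beta_i$ involve only classes of index at most $i+1$. Each of these types therefore has at least $M^k2^{-i-1}\ge2^{s-1-i}$ allowed sets. Each type of $\gamma$ has $M^k\ge2^s$ allowed sets, and each type of $\delta$ has at least one. Consequently both $x^{\rm odd}$ and $x^{\rm even}$ are profiles of $k$-graphs.

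Let $\bb$ be a level sequence having the class sums of these two profiles. It is consistent. By Lemma~\ref{lem:shift}(ii), it has a realization with profile $x^{\rm odd}$ and a realization with profile $x^{\rm even}$. Put $\bd=\bb+\deg_E$, with $E$ from Lemma~\ref{lem:freeze}. There are $10s+k+8$ classes and $\bd$ takes at most two values on each, which gives the bound on $D(\bd)$.

By Lemmas~\ref{lem:freeze} and~\ref{lem:rings}, every realization of $\bd$ has either $0$ or $2^s$ edges of type $\tau_1^\gamma$, and both cases occur. A sequence of exchanges leading from the first case to the second must insert $2^s$ edges in one step.
\end{proof}

\begin{corollary}\label{cor:lower}
For every $k\ge3$, the maximum of $\mu(\bd)$ over the degree sequences of $k$-graphs on $n$ vertices is $\Theta(n^k)$. In particular, no finite collection of edge exchanges connects the realizations of every sequence.
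\end{corollary}

\begin{proof}
Trivially $\mu(\bd)\le\binom nk$. For large $n$, take the largest $s$ with $C_k2^{s/k}\le n$, and extend the sequence of Theorem~\ref{th:lower} by zeros. Then $\mu(\bd)\ge2^s>\frac12(n/C_k)^k$.
\end{proof}

\section{Realizations with a common profile are connected under restricted switches}\label{sec:upper}

The obstruction in Section~\ref{sec:lower} is a gap between two profiles. We now show that, for level sequences, there is no obstruction within a single profile. Lemmas~\ref{lem:balance} and~\ref{lem:align} carry the balancing argument of Czabarka, Dutle, Erd\H{o}s and Mikl\'os \cite{cdem} over to hypergraphs. Their proof finishes by applying the classical switch theorems to the edges of each type. The analogue of those theorems is false for $k\ge3$, so we finish instead by splitting off one vertex at a time, in the manner of Baranyai \cite{baranyai}.

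\medskip\noindent
Fix a partition $\cP$ and a sequence $\bd$ that is level on it. For a realization $H$, let $H_\tau$ be the set of its edges of type $\tau$, and put $\sigma_H(v,\tau)=\deg_{H_\tau}(v)$. We call $H$ \emph{balanced} if $\sigma_H(\cdot,\tau)$ is level on $\cP$ for every $\tau$.

Suppose that $u,v$ lie in the same class, and that
\begin{equation}\label{eq:cross}
\sigma_H(u,\tau)>\sigma_H(v,\tau),\qquad \sigma_H(v,\tau')>\sigma_H(u,\tau').
\end{equation}
By Lemma~\ref{lem:shift}(i), $H_\tau$ admits a shift from $u$ to $v$, and $H_{\tau'}$ admits a shift from $v$ to $u$. These shifts preserve types, so together they form a restricted switch of $H$. It decreases $\sigma_H(u,\tau)$ and $\sigma_H(v,\tau')$ by one, increases $\sigma_H(v,\tau)$ and $\sigma_H(u,\tau')$ by one, and changes no other value of $\sigma_H$.

\begin{lemma}\label{lem:balance}
Restricted switches transform every realization of $\bd$ into a balanced one.
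\end{lemma}

\begin{proof}
Suppose that $\sigma_H(u,\tau)\ge\sigma_H(v,\tau)+2$ for some $u,v$ in the same class. Since $\bd(u)\le\bd(v)+1$, there is a type $\tau'$ for which (\ref{eq:cross}) holds. The corresponding switch strictly decreases $\sigma_H(u,\tau)^2+\sigma_H(v,\tau)^2$, and it does not increase $\sigma_H(u,\tau')^2+\sigma_H(v,\tau')^2$. So the sum of the squares of all values of $\sigma_H$ decreases, and the process terminates.
\end{proof}

\noindent
We shall use Ryser's theorem \cite{ryser}: two $0$-$1$ matrices with the same row and column sums are joined by a sequence of \emph{interchanges}, each of which replaces a submatrix $\left[\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right]$ by $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ or vice versa.

\begin{lemma}\label{lem:align}
Let $H$ and $H'$ be balanced realizations of $\bd$ with the same profile $x$. Then restricted switches transform $H$ into a realization $H''$ with $\sigma_{H''}=\sigma_{H'}$.
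\end{lemma}

\begin{proof}
Fix a class $A$. Consider the matrix with rows indexed by $v\in A$, columns indexed by types, and entries
\[
\sigma_H(v,\tau)-\bigl\lfloor\tau_A\,x(\tau)/|A|\bigr\rfloor .
\]
The average of $\sigma_H(\cdot,\tau)$ over $A$ is $\tau_Ax(\tau)/|A|$. As $H$ is balanced, all entries are $0$ or $1$. The row and column sums depend only on $\bd$ and $x$, so interchanges transform this matrix into the corresponding matrix of $H'$. The rows and columns of an interchange satisfy (\ref{eq:cross}), so each interchange is carried out by a restricted switch. These switches do not affect $\sigma_H(v,\cdot)$ for $v\notin A$. We can therefore treat the classes one after another.
\end{proof}

\begin{theorem}\label{th:profile}
If $\bd$ is level on $\cP$, then any two realizations of $\bd$ with the same profile are joined by a sequence of restricted switches.
\end{theorem}

\begin{proof}
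We use induction on $|V|-|\cP|$, for all sequences simultaneously. If all classes are singletons, then the profile determines the $k$-graph. Otherwise, let $v$ be a vertex in a class of size at least $2$, and obtain $\cP'$ from $\cP$ by making $\{v\}$ a class of its own.

Let $H,H'$ be the two realizations. By Lemmas~\ref{lem:balance} and~\ref{lem:align}, and because switches are reversible, we may assume that both are balanced and that $\sigma_H=\sigma_{H'}$. Fix a type $\tau$ of $\cP$. The $k$-graphs $H_\tau$ and $H'_\tau$ have the same degree sequence. This sequence is level on $\cP$, and hence on $\cP'$. With respect to $\cP'$, their edges have at most two types, according to whether or not they contain $v$. In both $k$-graphs, the numbers of edges of these types are $\sigma_H(v,\tau)$ and $|H_\tau|-\sigma_H(v,\tau)$.

By induction, switches restricted with respect to $\cP'$ transform $H_\tau$ into $H'_\tau$. They are also restricted with respect to $\cP$, and they involve only sets of type $\tau$. So they remain valid in the presence of the other edges of $H$. Doing this for every $\tau$ transforms $H$ into $H'$.
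\end{proof}

\noindent
It remains to move between profiles. A \emph{circuit} of an integer matrix $B$ is a nonzero integer vector in $\ker B$ with minimal support and coprime entries. We recall two standard facts \cite[Chapter~4]{sturmfels}, for a matrix with $D$ rows and $m$ columns. A circuit has at most $D+1$ nonzero entries, each bounded in absolute value by the largest absolute value of a minor of $B$. Every $g\in\ker B$ is a nonnegative real combination of at most $m$ circuits, whose nonzero entries have the same signs as the corresponding entries of $g$.

\begin{theorem}\label{th:upper}
If $\bd$ is the degree sequence of a $k$-graph and $D=D(\bd)$, then
\[
\mu(\bd)\le(D+1)^{k+1}k^{D+1}.
\]
\end{theorem}

\begin{proof}
Let $\cP$ be the partition of $V$ by degree, and let $B$ be the matrix whose columns are the types. It has $D$ rows and $m\le D^k$ columns. Each column has Euclidean length at most $k$. By Hadamard's inequality, every circuit has $\ell_1$-norm at most $L=(D+1)k^D$.

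Let $H,H'$ be realizations with profiles $x,x'$. If $x=x'$, then Theorem~\ref{th:profile} applies. Otherwise $g=x'-x$ is a nonzero vector of $\ker B$, by (\ref{eq:sums}). Write $g$ as a combination of circuits as above. If some circuit has coefficient at least $1$, let $h$ be that circuit, and if not, let $h=g$. In both cases $h$ is a nonzero integer vector of $\ker B$ with $\|h\|_1\le mL$, and $x+h$ lies between $x$ and $x'$ in every coordinate.

The entries of $h$ sum to $0$, since every column of $B$ sums to $k$. By deleting $\|h\|_1/2$ edges of $H$ and inserting $\|h\|_1/2$ new ones, we obtain a $k$-graph $F$ with profile $x+h$. Enough new sets are available because $x(\tau)+h(\tau)\le x'(\tau)$ whenever $h(\tau)>0$. The degrees of $F$ have the same class sums as $\bd$, and $\sum_v|\deg_F(v)-\bd(v)|\le k\|h\|_1$. By Lemma~\ref{lem:shift}(ii), at most $k\|h\|_1/2$ shifts transform $F$ into a realization $H''$ of $\bd$ with profile $x+h$. Thus
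\[
|H''\setminus H|\le\tfrac{k+1}{2}\,\|h\|_1\le kmL\le(D+1)^{k+1}k^{D+1}.
\]
The profile of $H''$ is strictly closer to $x'$ in the $\ell_1$-norm than $x$ is. Repeating the step, we reach a realization with profile $x'$, and Theorem~\ref{th:profile} completes the proof.
\end{proof}

\noindent
Together with Theorem~\ref{th:lower}, this gives the following.

\begin{corollary}\label{cor:D}
For every $k\ge3$, the maximum of $\mu(\bd)$ over the degree sequences of $k$-graphs with at most $D$ distinct degrees, on any number of vertices, is $2^{\Theta(D)}$.
\end{corollary}

\section{Complexity of connectivity}\label{sec:pspace}

For a Boolean formula $\varphi$, let $G(\varphi)$ be the graph whose vertices are the satisfying assignments, two of them being adjacent if they differ in one variable. Gopalan, Kolaitis, Maneva and Papadimitriou \cite{gkmp} proved that two problems are PSPACE-complete for $3$-CNF formulas: deciding whether two given satisfying assignments lie in the same component of $G(\varphi)$, and deciding whether $G(\varphi)$ is connected. We construct a degree sequence whose space of realizations has the same components as $G(\varphi)$. Our basic gadget behaves much like the AND vertex in the constraint logic of Hearn and Demaine \cite{hd}.

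\medskip\noindent
Fix $t\ge2$ and a $3$-CNF formula $\varphi$. We may assume that no clause is empty and that no variable occurs twice in a clause. A \emph{node} is a class $A=\{A^0,A^1\}$ of two vertices. We take a \emph{root node} for each variable and a \emph{clause node} for each clause.

For each literal $\ell$, let $L$ be $t$ plus the number of clauses containing $\ell$. The \emph{chain} of $\ell$ consists of the triples
\[
\{N_{j-1},N_j,S_j\},\qquad j=1,\dots,L,
\]
which we call \emph{cubes}. Here $N_0$ is the root node of the variable of $\ell$. The nodes $N_1,\dots,N_L$ and $S_1,\dots,S_t$ are new, and $S_{t+1},\dots,S_L$ are the nodes of the clauses containing $\ell$. We call the nodes $S_j$ \emph{side nodes}.

Each node $A$ has a \emph{capacity}:
\[
\capa(A)=
\begin{cases}
1 & \text{if $A$ is a root node,}\\
2 & \text{if $A=N_j$ in some chain, with $0<j<L$,}\\
2q-1 & \text{if $A$ is the node of a clause with $q$ literals,}\\
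4 & \text{otherwise.}
\end{cases}
\]
To each node $A$ we attach $\capa(A)$ \emph{buffers}. A buffer is a triple $\{A,Y,Y'\}$, where $Y$ and $Y'$ are new classes of one vertex each. Let $\cT$ consist of all cubes and buffers.

The root nodes, the side nodes and the classes $Y$ receive distinct unit vectors as weights. The other weights are defined by $\omega(N_j)=-\omega(N_{j-1})-\omega(S_j)$ and $\omega(Y')=-\omega(A)-\omega(Y)$.

\begin{lemma}\label{lem:scheme2}
These classes, triples and weights form a scheme.
\end{lemma}

\begin{proof}
Every member of $\cT$ has weight $0$ by construction. The nodes $N_j$ of the two chains of a variable form a path $W_0,\dots,W_p$ through its root. Let $\{W_{i-1},W_i,T_i\}$ be the cubes along this path. The side nodes $T_1,\dots,T_p$ are distinct. The coordinate of the root is alternately $1$ and $-1$ along the path, and it is $0$ on all other nodes. For $i<j$ we have
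\begin{equation}\label{eq:alt}
\omega(W_i)-(-1)^{j-i}\omega(W_j)=\sum_{h=i+1}^{j}(-1)^{h-i}\omega(T_h),
\end{equation}
and this vector has exactly $j-i$ nonzero coordinates. It follows that distinct nodes have distinct weights.

Consider three classes of total weight $0$. Suppose first that one of them is the class $Y$ or $Y'$ of a buffer $\{A,Y,Y'\}$. The coordinate of $Y$ shows that both $Y$ and $Y'$ occur exactly once. The third class has weight $\omega(A)$, so it is a node, and therefore it is $A$.

Suppose next that all three are nodes. They cannot all be side nodes, so one of them lies on a path. The coordinate of its root shows that exactly two lie on this path, say $W_i$ and $W_j$, where $j-i$ is positive and odd. All root coordinates of the third node vanish, so it is a side node and its weight is a unit vector. Now (\ref{eq:alt}) shows that $j=i+1$ and that the third node is $T_j$.
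\end{proof}

\noindent
Let $Z_4,\dots,Z_k$ be singletons. For a node $A$ that lies in $\rho(A)$ cubes, put
\[
\bb(A^1)=\capa(A),\qquad \bb(A^0)=4\rho(A).
\]
Put $\bb=1$ on the classes $Y,Y'$. On each $Z_j$, let $\bb$ be the number of buffers plus four times the number of cubes. The class sums of $\bb$ are those of the profile with four edges in each cube and one edge in each buffer, so $\bb$ is consistent. Let $\bd_\varphi=\bb+\deg_E$, with $E$ from Lemma~\ref{lem:freeze}. This sequence is computable in polynomial time.

We identify the eight allowed sets of a cube $\{N_{j-1},N_j,S_j\}$ with the points of $\{0,1\}^3$, taking the coordinates in this order. A \emph{configuration} is a choice of four points in every cube. The \emph{load} of a node $A$ is the number of chosen sets that contain $A^1$. A configuration is \emph{feasible} if no load exceeds the capacity of its node. A \emph{step} passes from one feasible configuration to another by moving one chosen point to an adjacent unchosen point of its cube.

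\begin{lemma}\label{lem:config}
The edges of a realization of $\bd_\varphi$ that lie in cubes form a feasible configuration, and every feasible configuration arises in this way. If the configurations of two realizations are equal or are joined by steps, then the realizations are joined by switches.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:freeze}, it suffices to consider realizations of $\bb$ with allowed edges. Each buffer contains exactly one edge, because $\bb=1$ on $Y$. Hence the cubes at a node $A$ contain $4\rho(A)$ edges in total. The last node $N_L$ of a chain lies in only one cube, which therefore has four edges. Going back along the chain, we see that every cube has four edges.

If the load of $A$ is $a$, then the degrees of $A^0$ and $A^1$ are correct exactly when $\capa(A)-a$ of its buffers use $A^1$ and the other $a$ use $A^0$. This can be arranged if and only if $a\le\capa(A)$, which proves the first statement. Any two such arrangements are joined by switches between $A^0$ and $A^1$ on buffer edges.

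If a step raises the load of $A$, then $a<\capa(A)$ beforehand, so some buffer uses $A^1$. The step, together with the shift of that buffer edge from $A^1$ to $A^0$, is a switch. A step that lowers a load is the reverse of one that raises it.
\end{proof}

\noindent
Call a cube \emph{off} if none of its four points has first coordinate $1$, and \emph{on} if exactly one has. A cube that is off contributes $(0,2,2)$ to the loads of its three nodes. A cube that is on has three points with first coordinate $0$, so it contributes at least $1$ to each of the three loads. It is \emph{fully on} if its points are $000,100,010,001$, and then it contributes $(1,1,1)$.

\begin{lemma}\label{lem:onoff}
In a feasible configuration every cube is on or off, and the following hold.
\begin{enumerate}[{\rm (i)}]
\item In each chain, the cubes that are on form an initial segment.
\item For each variable, at least one of its two chains is entirely off.
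\item Each clause node lies in a cube that is on.
\end{enumerate}
\end{lemma}

\begin{proof}
A root has capacity $1$. So the first cubes of its two chains are on or off, and at most one of them is on. Suppose that the $j$th cube of a chain is on or off, where $j<L$. It contributes at least $1$ to the load of $N_j$, and it contributes $2$ if it is off. Since $\capa(N_j)=2$, the next cube is on or off, and it is off if the $j$th cube is. This proves (i) and (ii). If all $q$ cubes at a clause node were off, its load would be $2q$, which exceeds its capacity.
\end{proof}

\noindent
For a feasible configuration $K$, let $\pi(K)$ be the partial assignment that makes a literal true when the first $t$ cubes of its chain are on. By Lemma~\ref{lem:onoff}, it is well defined and makes some literal of every clause true. Its extensions to full assignments therefore form a subcube of satisfying assignments. Let $\kappa(K)$ be the component of $G(\varphi)$ that contains them. For a realization $H$ with configuration $K$ we write $\kappa(H)=\kappa(K)$.

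For a satisfying assignment $\xi$, let $K_\xi$ be the configuration in which all cubes of true literals are fully on and all other cubes are off. It is feasible, and $\pi(K_\xi)=\xi$. Thus every component of $G(\varphi)$ is a value of $\kappa$.

\begin{lemma}\label{lem:components}
Let $H,H'$ be realizations of $\bd_\varphi$. If they differ by a $t$-exchange, then $\kappa(H)=\kappa(H')$. If $\kappa(H)=\kappa(H')$, then they are joined by switches.
\end{lemma}

\begin{proof}
Let $K,K'$ be the two configurations. If $\pi(K)$ and $\pi(K')$ give opposite values to some variable, then by Lemma~\ref{lem:onoff}(ii) the configurations differ in at least $2t$ cubes. In that case $|H\setminus H'|\ge2t$. So if $H$ and $H'$ differ by a $t$-exchange, then $\pi(K)$ and $\pi(K')$ have a common extension, and $\kappa(H)=\kappa(H')$.

For the second statement, say that an assignment $\xi$ \emph{fits} a feasible configuration $K$ if it makes true every literal whose first cube is on. Such an assignment exists by Lemma~\ref{lem:onoff}(ii). It extends $\pi(K)$, so it belongs to $\kappa(K)$. We claim that steps lead from $K$ to $K_\xi$.

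The chains of false literals are already entirely off. In the chain of a true literal we make the cubes fully on, in the order $j=1,\dots,L$. Suppose that the $j$th cube is off when we come to it. Then the load of $N_{j-1}$ is $0$ if $j=1$, and is $1$ if $j>1$. In both cases it is below the capacity, so moving the point $011$ to $111$ is a step. We may therefore assume that the cube is on. It has one chosen point with first coordinate $1$, and one unchosen point with first coordinate $0$. Changing one coordinate at a time, we bring the former to $100$ and the latter to $011$. Each of these moves lowers one load and changes no other, so it is a step. The cube is now fully on, and the claim follows.

Next let $\xi,\xi'$ be adjacent in $G(\varphi)$, differing in the variable $z$. Since $z$ occurs at most once in each clause, every clause has a literal of another variable that is true under both assignments. So the configuration obtained from $K_\xi$ by setting both chains of $z$ off is feasible. Both $\xi$ and $\xi'$ fit it, and hence $K_\xi$ and $K_{\xi'}$ are joined by steps. It follows that any two feasible configurations with the same value of $\kappa$ are joined by steps. Lemma~\ref{lem:config} completes the proof.
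\end{proof}

\begin{theorem}\label{th:pspace}
Fix $k\ge3$ and $t\ge2$, and let the permitted moves be either the switches or all $t$-exchanges. The following problems are PSPACE-complete.
\begin{enumerate}[{\rm (i)}]
\item Given two $k$-graphs with the same degrees, decide whether they are joined by permitted moves.
\item Given a sequence, decide whether the space of its realizations is connected under permitted moves.
\end{enumerate}
\end{theorem}

\begin{proof}
A $k$-graph on $n$ vertices is described by $\binom nk$ bits, and a move can be checked in polynomial time. So (i) is in PSPACE by Savitch's theorem, and (ii) is solved in polynomial space by running through all pairs of realizations.

By Lemma~\ref{lem:components}, for either choice of moves, $\kappa$ induces a bijection between the components of the space of realizations of $\bd_\varphi$ and the components of $G(\varphi)$. Given a satisfying assignment $\xi$, a realization with configuration $K_\xi$ can be written down in polynomial time. Thus the two problems of \cite{gkmp} reduce to (i) and (ii).
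\end{proof}

\section{Some consequences for Markov chains and binary tables}\label{sec:chains}

\subsection*{Sampling with prescribed degrees}
By Corollary~\ref{cor:lower}, a Markov chain that stays within the simple realizations and changes $o(n^k)$ edges per transition cannot be irreducible for all sequences. This covers more than moves of bounded size. A vertex lies in fewer than $n^{k-1}$ edges, so it is not even enough to choose $o(n)$ vertices and resample all the edges that meet them. For the switch chain, Theorem~\ref{th:pspace} shows that irreducibility has no certificate checkable in polynomial time, unless NP${}={}$PSPACE.

\subsection*{Sampling with a prescribed profile}
The situation changes if one also prescribes the profile with respect to the partition by degree. This profile is the hypergraph analogue of the joint degree matrix. Consider the lazy chain that picks two edges and one vertex of each uniformly at random, and performs the corresponding switch if it is valid and restricted. The chain is symmetric, and it is irreducible by Theorem~\ref{th:profile}. It therefore converges to the uniform distribution on the realizations with the given profile.

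\subsection*{Binary tables}
A $k$-way $0$-$1$ table with prescribed one-way margins is a $k$-partite $k$-graph with prescribed parts and degrees. Our proofs apply to this setting too. In both of our schemes the classes can be divided into three parts so that each triple meets every part. In Section~\ref{sec:lower} the parts are the ports, the classes $R_j$ with $j$ odd, and those with $j$ even. In Section~\ref{sec:pspace} they are the side nodes, the nodes $N_j$ with $j$ odd, and those with $j$ even, and the classes $Y,Y'$ of a buffer go to the two parts not containing its node. Each $Z_j$ is a further part.

In Lemma~\ref{lem:freeze} one now considers only $k$-sets that meet every part. In Section~\ref{sec:upper} one uses classes that lie within parts, so $D$ becomes the sum over the parts of the number of distinct degrees. In particular, connecting all $n\times\dots\times n$ binary tables with given one-way margins requires moves that change $\Theta(n^k)$ cells in the worst case. For two-way tables, four cells suffice by Ryser's theorem.

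\section{Further Directions}\label{sec:further}

We have not optimized the constants. It would be interesting to know whether $\max_{\bd}\mu(\bd)/\binom nk$ tends to a limit as $n\to\infty$, and to find the correct base of the exponential in Corollary~\ref{cor:D}. Our bounds place that base between $2^{1/20}$ and $k$.

\medskip\noindent
Theorem~\ref{th:profile} gives irreducibility of the restricted switch chain, but no bound on its mixing time. Is the mixing time polynomial for every profile?

\medskip\noindent
The sequences in Section~\ref{sec:pspace} are built from an unbounded number of classes. We do not know whether connectivity under switches can be decided in polynomial time when the number of distinct degrees is fixed.

\end{document}
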